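\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defs}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Bulk Universality for Unitary Matrix Models\\ with an Arbitrary Continuous Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a unitary matrix model with any continuous potential, the local eigenvalue
statistics are shown to converge to those of the sine kernel at almost every point of
the bulk. No derivative of the potential is required, and the equilibrium measure may
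have a singular part and a nowhere dense support. On an arc where its density is bounded
above and away from zero, we give a necessary and sufficient condition for universality
at an individual point. The results also apply to Hermitian matrix models. The proof
identifies the scaling limit of the spaces of weighted polynomials with a Paley--Wiener
space.

\medskip
{\em Key words}: unitary matrix models, universality, varying weights, equilibrium measure.

\smallskip
{\em Mathematics Subject Classification 2020}: 60B20, 42C05, 31A15.
\end{abstract}

\section{Introduction}

We consider random unitary $n\times n$ matrices whose eigenvalues $e^{i\lambda_j}$,
$\lambda_j\in\T=\R/2\pi\mathbb Z$, have the joint density
\begin{equation}\label{Model}
p_n(\lambda_1,\dots,\lambda_n)=\frac1{Z_n}\prod_{j<k}|e^{i\lambda_j}-e^{i\lambda_k}|^2
\exp\Big\{-n\sum_{j=1}^nV(\lambda_j)\Big\}.
\end{equation}
The main case is that of a continuous potential $V:\T\to\R$. To cover hard edges and
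Hermitian models as well, we call $V$ {\em admissible} if it is a continuous map
$\Gamma\to(-\infty,+\infty]$, not identically $+\infty$, where $\Gamma$ is $\T$ or a
finite union of nondegenerate closed arcs, and $V=+\infty$ outside $\Gamma$.

The global regime is governed by potential theory. For a finite measure $\tau$ on $\T$ put
\[
U^\tau(z)=\int\ln|z-e^{i\mu}|\,d\tau(\mu).
\]
For $\lambda\in\T$ we write $U^\tau(\lambda)$ in place of $U^\tau(e^{i\lambda})$. The
following facts are classical (see \cite[Sections I.1--I.5]{ST}).

\begin{thm}\label{Equil}
If $V$ is admissible, then $\int(V-U^\tau)\,d\tau$ has a unique minimizer $N$ among
probability measures on $\Gamma$. Its potential $U^N$ is finite and continuous in $\C$,
and for some constant $\ell$
\begin{equation}\label{EL}
Q:=V-2U^N-\ell\ge0\ \text{ on }\T,\qquad Q=0\ \text{ on }\sigma:=\supp N.
\end{equation}
No other probability measure with continuous potential satisfies \eqref{EL}.
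\end{thm}

For continuous $V:\T\to\R$, the equilibrium measure $N$ is the limit of the normalized
counting measures of eigenvalues \cite{HP}. It need not be absolutely continuous. We say
that $N$ is differentiable at $\lambda$ if its distribution function has a finite
derivative there, and we denote this derivative by $\rho(\lambda)$. Thus $\rho$ exists
almost everywhere and is the density of the absolutely continuous part of $N$. The words
``almost everywhere'' and the notation $|E|$ always refer to Lebesgue measure.

\begin{defs}
The bulk is the set of points $\lambda$ at which $N$ is differentiable and
$\rho(\lambda)>0$.
\end{defs}

Let $p_l^{(n)}$ be the marginal densities of \eqref{Model}, and let $\rho_n=p_1^{(n)}$.
Universality at $\lambda_0$ means that for every $l$
\begin{equation}\label{UC}
\rho_n(\lambda_0)^{-l}\,p_l^{(n)}\Big(\lambda_0+\frac{x_1}{n\rho_n(\lambda_0)},\dots,
\lambda_0+\frac{x_l}{n\rho_n(\lambda_0)}\Big)\longrightarrow\det\{S(x_j-x_k)\}_{j,k=1}^l,
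\end{equation}
where $S(x)=\sin\pi x/(\pi x)$.

For $V=0$ this goes back to Dyson \cite{Dy}. For Hermitian models it was obtained by
Pastur and Shcherbina \cite{PS} for locally $C^3$ potentials, by Deift et al.\ \cite{DKMVZ}
for analytic ones, and by McLaughlin and Miller \cite{MM} for generic potentials with two
Lipschitz derivatives. Poplavskyi \cite{Po} proved \eqref{UC} for the model \eqref{Model}
with an even $V\in C^2$, on arcs where $V'''$ is bounded and $\rho$ is bounded away from
zero. The weakest hypotheses known to us are those of Levin and Lubinsky \cite{LL} (see
also the survey \cite{LuS}). They treat continuous potentials on the line, and assume that
near $\lambda_0$ the measure $N$ has a positive continuous density and $V'$ is continuous.
Their proof uses Totik's theorem \cite{To} that $\rho_n\to\rho$ on intervals inside the
support where $N$ has a continuous density. Universality in measure for certain perturbed
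exponential weights is proved in \cite{LL2}. For an orthogonality measure that does
{\em not} depend on $n$, a purely local sufficient condition was found by Eichinger,
Luki\'c and Simanek \cite{ELS}, and necessary and sufficient conditions by Eichinger,
Luki\'c and Woracek \cite{ELW}. These theorems do not cover the varying weights $e^{-nV}$.

Let $P_j^{(n)}$ be the orthonormal polynomials in $L_2(\T,e^{-nV}d\lambda)$, and set
\[
K_n(\lambda,\mu)=e^{-n(V(\lambda)+V(\mu))/2}\sum_{j=0}^{n-1}
P_j^{(n)}(e^{i\lambda})\overline{P_j^{(n)}(e^{i\mu})}.
\]
Then (see \cite{Me})
\begin{equation}\label{Det}
p_l^{(n)}(\lambda_1,\dots,\lambda_l)=\frac{(n-l)!}{n!}\det\{K_n(\lambda_j,\lambda_k)\}_{j,k=1}^l,
\qquad\rho_n(\lambda)=\frac{K_n(\lambda,\lambda)}n.
\end{equation}
The rescaled kernel at $\lambda_0$ is
\begin{equation}\label{Resc}
\cK_n(x,y)=e^{-i(n-1)(\lambda-\mu)/2}\frac{K_n(\lambda,\mu)}{K_n(\lambda_0,\lambda_0)},\quad
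\lambda=\lambda_0+\frac x{n\rho_n(\lambda_0)},\quad\mu=\lambda_0+\frac y{n\rho_n(\lambda_0)}.
\end{equation}
Our main theorem requires no smoothness of $V$ and no regularity of $N$.

\begin{thm}\label{Main}
Let $V$ be admissible. For almost every $\lambda_0$ in the bulk the following hold.
\begin{itemize}
\item[(a)] $\cK_n(x,y)\big(\cK_n(x,x)\cK_n(y,y)\big)^{-1/2}\to S(x-y)$ locally uniformly in $\R^2$.
\item[(b)] For all $1\le p<\infty$, we have $\cK_n(x,y)\to S(x-y)$ in $L_{p,\rm loc}(\R^2)$,
and \eqref{UC} holds in $L_{p,\rm loc}(\R^l)$ for every $l$.
\item[(c)] If, in addition, $V$ is differentiable at $\lambda_0$, the limits in (b) are
locally uniform.
\end{itemize}
\end{thm}

Where the density is bounded above and below, the exceptional points can be described exactly.

\begin{thm}\label{Crit}
Let $V$ be admissible. Suppose that on an open arc $J$ the measure $N$ is absolutely
continuous and $0<C_1\le\rho\le C_2$ almost everywhere. For $\lambda_0\in J$ put
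$\Phi(s)=\int_0^s\rho(\lambda_0+t)\,dt$. The following are equivalent:
\begin{itemize}
\item[(i)] $\lim_{s\downarrow0}\Phi(ts)/\Phi(s)=t$ for every $t\in\R$;
\item[(ii)] $\cK_n(x,y)\to S(x-y)$ locally uniformly in $\R^2$;
\item[(iii)] \eqref{UC} holds for $l=1,2$ in the sense of distributions.
\end{itemize}
These conditions are satisfied if either $N$ or $V$ is differentiable at the single point
$\lambda_0$. If $\rho$ is continuous on $J$, then (ii) holds uniformly for $\lambda_0$ in
compact subsets of $J$.
\end{thm}

Condition (i) is the counterpart, for the equilibrium measure, of the tangent measure
condition imposed in \cite{ELW} on a fixed orthogonality measure.

\begin{rema}
The substitution $t=\tan(\lambda/2)$ turns \eqref{Model} into the density
$\mathrm{const}\prod_{j<k}(t_j-t_k)^2\prod_je^{-nW(t_j)}$ with $W(t)=V(\lambda)+\ln(1+t^2)$,
and it matches the equilibrium measures. So our theorems hold for Hermitian matrix models
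whenever $e^{-W}\not\equiv0$ is continuous on a finite union of closed intervals and
$W(t)-\ln(1+t^2)\to+\infty$ at infinity. In particular, the hypothesis on $V'$ in \cite{LL}
can be dropped. Theorem~\ref{Crit} also contains the main theorem of \cite{Po}. Indeed,
there $U^N=(V-\ell)/2$ is $C^2$ on the arc in question, so $N$ has a continuous density on it.
\end{rema}

We obtain the sine kernel from normal families and the extremal property of the
Paley--Wiener kernel, an approach due to Lubinsky \cite{Lu} and Levin and Lubinsky
\cite{LL}. Placing the zeros of trial polynomials according to a measure is also a standard
device \cite{ST,To}. Two further steps are needed when $V$ is only continuous. First, the
factor $e^{o(n)}$ lost in passing from the $L_2$ norm to the uniform norm must be removed
at scale $1/n$, although $\sigma$ may contain no arc. We do this by an iteration over
scales, controlled by a Marcinkiewicz integral. Second, $e^{-nV}$ may have very high narrow
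peaks arbitrarily close to $\lambda_0$. We suppress them by tripling the number of zeros
assigned to the concentrated part of $N$. An auxiliary equilibrium problem determines where
these zeros are taken from. The argument gives no rate of convergence. It does give the
following almost everywhere form of Totik's theorem.

\begin{thm}\label{Dens}
If $V$ is admissible, then $\rho_n(\lambda)\to\rho(\lambda)$ for almost every $\lambda\in\T$.
\end{thm}

\section{Proof of Basic Results}

Adding a constant to $V$, we assume that $\ell=0$. Let $\Sigma=\{Q=0\}$, a compact set
containing $\sigma$. Limits are taken as $n\to\infty$, possibly along a subsequence.
Estimates are meant for large $n$, and the constants $C$ do not depend on $n$.

We first pass to the line. Fix centres $\xi_n\in\T$ (usually $\xi_n=\lambda_0$) and put
\[
\zeta_n(z)=e^{i\xi_n}\frac{1+iz/2n}{1-iz/2n},\qquad
\theta_n(x)=\xi_n+2\arctan\frac x{2n}.
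\]
The map $\zeta_n$ takes the upper half-plane onto the unit disc, with $|\zeta_n'|\le1/n$.
On $\R$ we have $\zeta_n=e^{i\theta_n}$ and $n\theta_n'(x)=(1+x^2/4n^2)^{-1}$. For a
probability measure $\tau$ on $\T$ with continuous potential, define a measure of mass $n$
on $\R$ by $\tau_n(B)=n\tau(\theta_n(B))$. It has no atoms. The identity
\[
\frac{|\zeta_n(z)-\zeta_n(t)|}{|\zeta_n(0)-\zeta_n(t)|}=\frac{|1-z/t|}{|1-iz/2n|}
\]
gives, for $\Im z\ge0$,
\begin{equation}\label{Ldef}
L_n^\tau(z):=\int\ln\Big|1-\frac zt\Big|\,d\tau_n(t)
=n\big[U^\tau(\zeta_n(z))-U^\tau(\xi_n)\big]+n\ln\Big|1-\frac{iz}{2n}\Big|.
\end{equation}
We write $\nu_n$ for $\tau_n$ when $\tau=N$, and we set $\Sigma_n=\theta_n^{-1}(\Sigma)$,
\[
b_n=\int\frac{t\,d\nu_n(t)}{1+t^2},\qquad\varphi_n(z)=L_n^N(z)+b_n\Re z,\qquad
w_n(x)=e^{-2\varphi_n(x)-nQ(\theta_n(x))}.
\]
The function $\varphi_n$ is continuous in $\C$, and $\varphi_n(\bar z)=\varphi_n(z)$,
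$\varphi_n(0)=0$.

Let $\cH_n$ be the space of functions $f(z)=p(z)e^{b_nz}$, where $p$ is a polynomial of
degree less than $n$, with the norm $\|f\|_n^2=\int_\R|f|^2w_n\,dx$. The formula
\[
P(\zeta_n(z))=\sqrt n\,e^{nU^N(\xi_n)}(1-iz/2n)^{1-n}p(z)
\]
defines a bijection $p\mapsto P$ of the polynomials of degree less than $n$. By \eqref{Ldef},
\begin{equation}\label{Iso}
|f(x)|^2e^{-2\varphi_n(x)}=|P(\zeta_n(x))|^2e^{-2nU^N(\theta_n(x))}\theta_n'(x),\qquad
\|f\|_n^2=\int_\T|P|^2e^{-nV}d\lambda.
\end{equation}
Take an orthonormal basis $e_j$ of $\cH_n$ that is real on $\R$, and put
$k_n(z,z')=\sum_je_j(z)e_j(z')$. For real $x,y$ we have
$k_n(y,y)=\sup_{\|f\|_n\le1}|f(y)|^2$, and
\begin{equation}\label{Kk}
e^{-i(n-1)(\theta_n(x)-\theta_n(y))/2}K_n(\theta_n(x),\theta_n(y))
=k_n(x,y)\Big(\frac{w_n(x)w_n(y)}{\theta_n'(x)\theta_n'(y)}\Big)^{1/2}.
\end{equation}
In particular,
\begin{equation}\label{Diag}
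\rho_n(\xi_n)=k_n(0,0)e^{-nQ(\xi_n)}.
\end{equation}

The weights $w_n$ converge under the following condition.
\begin{itemize}
\item[\bf(A)] $\nu_n([-s,s])\le Cs$ for all $s>0$, and $\nu_n$ converges vaguely to a measure
$\nu$ with bounded density. Moreover, $\xi_n\in\Sigma$ and
$|[-R,R]\setminus\Sigma_n|\to0$ for every $R$.
\end{itemize}

\begin{lem}\label{Weights}
Assume {\rm(A)} and put
\[
\varphi(z)=\int\Big(\ln\Big|1-\frac zt\Big|+\frac{t\,\Re z}{1+t^2}\Big)d\nu(t).
\]
\begin{itemize}
\item[(a)] $\varphi_n(z)\le C(1+|z|)\ln(2+|z|)$, and $\varphi_n\to\varphi$ pointwise in
$\C\setminus\R$ and in $L_{1,\rm loc}(\R)$. Also $w_n\to e^{-2\varphi}$ in
$L_{p,\rm loc}(\R)$ for all $p<\infty$.
\item[(b)] If $\xi_n\to\lambda_0$ and $N$ is absolutely continuous with bounded density near
$\lambda_0$, then $\varphi_n\to\varphi$ locally uniformly in $\C$.
\item[(c)] If $\xi_n=\lambda_0$ and $V$ is differentiable at $\lambda_0$, then $\varphi$ is
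linear on $\R$ and $w_n\to e^{-2\varphi}$ locally uniformly.
\item[(d)] If $\nu=r\,dx$, then $\varphi(z)=\pi r|\Im z|$. If $\varphi$ is linear on $\R$,
then $\nu=r\,dx$ for some $r\ge0$.
\end{itemize}
\end{lem}

We turn to upper bounds. For $f\in\cH_n$ with $\|f\|_n\le1$ define
\[
u_f(t)=\big(\ln|f(t)|-\varphi_n(t)\big)^+,\qquad
h_f(x+is)=\frac1\pi\int\frac{s\,u_f(t)\,dt}{(t-x)^2+s^2},\quad s>0.
\]
From the form of the Poisson kernel,
\begin{equation}\label{Harnack}
\begin{gathered}
h_f(t+is)\le3h_f(x+is)\quad\text{if }|t-x|\le s,\\
s\,h_f(x+is)\text{ increases and }s^{-1}h_f(x+is)\text{ decreases in }s.
\end{gathered}
\end{equation}

\begin{lem}\label{Apriori}
There is a sequence $\varepsilon_n\to0$, depending only on $V$, such that for any centres
and any $f\in\cH_n$ with $\|f\|_n\le1$
\begin{gather}
u_f\le n\varepsilon_n,\qquad\int_{\Sigma_n}u_f\,dt\le1,\label{Crude}\\
\ln|f(x+iy)|\le h_f(x+is)+\varphi_n(x+is),\qquad s>0,\ |y|\le s.\label{Major}
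\end{gather}
\end{lem}

To make use of \eqref{Major} we need a second condition, in which the suprema are over
$\|f\|_n\le1$:
\begin{itemize}
\item[\bf(B)] $\displaystyle\limsup_{n\to\infty}\sup_fh_f(i)<\infty$ \ and \
$\displaystyle\lim_{R\to\infty}\limsup_{n\to\infty}\sup_f\int_{|t|>R}\frac{u_f(t)}{t^2}\,dt=0$.
\end{itemize}

\begin{lem}\label{Tails}
Condition {\rm(B)} holds if $\xi_n$ converges to an interior point of $\Sigma$. It also
holds with $\xi_n=\lambda_0$ for almost every $\lambda_0\in\Sigma$.
\end{lem}

Assume (A) and (B), and take $s=1+|z|$ in \eqref{Major}, where $z=x+iy$. By \eqref{Harnack}
we have $h_f(x+is)\le3s\,h_f(i)$. Hence
\begin{equation}\label{Normal}
\sum_j|e_j(z)|^2=\sup_{\|f\|_n\le1}|f(z)|^2\le\exp\{C(1+|z|)\ln(2+|z|)\}.
\end{equation}
Thus the unit balls of the spaces $\cH_n$ form a normal family in $\C$, and the kernels
$k_n$ form a normal family in $\C^2$.

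Lower bounds will come from polynomials whose zeros follow a measure of the following kind.

\begin{defs}\label{Comp}
Let $\tau$ be a probability measure on $\T$ with continuous potential, and put
$v=U^N-U^\tau-\min_\T(U^N-U^\tau)$. We call $\tau$ a comparison measure for the centres
$\xi_n$ if
\begin{itemize}
\item[(1)] for large $n$, $v(\xi_n)=0$ and $\tau_n([-s,s])\le Cs$ for all $s>0$;
\item[(2)] $N\le\tau/3+C\,d\lambda$ on an open set $O\subset\T$ containing all zeros of $v$ in $\T$.
\end{itemize}
\end{defs}

\begin{lem}\label{Lower}
Assume {\rm(A)}, and let $\tau$ be a comparison measure.
\begin{itemize}
\item[(a)] If $\tau_n([0,R])\ge3$ for some $R$ and all large $n$, then $\liminf k_n(0,0)>0$.
\item[(b)] If $\nu=r\,dx$ and $\tau_n\to r_1dx$ vaguely, where $r_1>0$, then
$\liminf k_n(y,y)\ge r_1$ for every $y\in\R$.
\end{itemize}
\end{lem}

\begin{lem}\label{Exist}
{\rm(a)} For almost every $\lambda_0$ in the bulk and every $\varepsilon>0$ there is a
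comparison measure for $\xi_n=\lambda_0$ such that $\tau_n\to r_1dx$ with
$r_1\ge\rho(\lambda_0)-\varepsilon$.

{\rm(b)} In the setting of Theorem~\ref{Crit}, let $\xi_n\to\lambda_0\in J$. There is
$\chi\in C^\infty(\T)$ such that $N-\varepsilon\chi\,d\lambda$ is a comparison measure for
all small $\varepsilon>0$.
\end{lem}

The upper and lower bounds combine as follows.

\begin{prop}\label{Limit}
Assume {\rm(A)} with $\nu=r\,dx$, $r\ge0$, and assume {\rm(B)}. If $r>0$, assume also that
for every $\varepsilon>0$ there is a comparison measure with $\tau_n\to r_1dx$ and
$r_1\ge r-\varepsilon$. Then
\[
k_n(z,z')\to rS(r(z-z'))\quad\text{locally uniformly in }\C^2.
\]
\end{prop}

\begin{proof}
Let $PW_r$ be the space of entire functions of exponential type at most $\pi r$ that are
square integrable on $\R$. Its reproducing kernel is $rS(r(z-y))$, and $PW_0=\{0\}$.

Suppose that $\|f_n\|_n\le1$ and $f_n\to f$ locally uniformly. By Lemma~\ref{Weights},
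$w_n\to1$ and $\varphi_n\to0$ in $L_{1,\rm loc}(\R)$. Therefore $\int|f|^2dx\le1$, and
$u_{f_n}\to\ln^+|f|$ in $L_{1,\rm loc}(\R)$. The second part of (B) then gives
\[
\limsup h_{f_n}(x+is)\le\frac1{\pi s}\int\ln^+|f|\,dt\le\frac1{\pi s}.
\]
By \eqref{Major} with $s=1+|y|$, we get $\ln|f(x+iy)|\le1+\pi r(1+|y|)$. So $f$ lies in the
unit ball of $PW_r$.

Now let $k$ be a subsequential limit of $k_n$, and fix $y\in\R$. Apply the preceding
paragraph to a convergent subsequence of $f_n=k_n(\cdot,y)/k_n(y,y)^{1/2}$. We obtain
$k(\cdot,y)=f(y)f$, where $f$ is in the unit ball of $PW_r$ and $f(y)=k(y,y)^{1/2}$. If
$r=0$, then $f=0$. If $r>0$, Lemma~\ref{Lower}(b) gives $f(y)\ge\sqrt r$. On the other hand,
\[
f(y)=\int f(x)\,rS(r(x-y))\,dx\le\sqrt r
\]
by the Schwarz inequality, and equality forces $f=\sqrt r\,S(r(\cdot-y))$. In both cases
$k(z,y)=rS(r(z-y))$ for all real $y$. This determines $k$.
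\end{proof}

\begin{proof}[Proof of Theorem~\ref{Dens}]
Take $\xi_n=\lambda_0$. By \eqref{Diag} and \eqref{Crude},
$\rho_n(\lambda_0)\le e^{2n\varepsilon_n-nQ(\lambda_0)}$. If $\lambda_0\notin\Sigma$, this
tends to $0=\rho(\lambda_0)$.

Almost every $\lambda_0\in\Sigma$ is a density point of $\Sigma$ at which $N$ is
differentiable. At such a point (A) holds with $\nu=\rho(\lambda_0)\,dx$. By
Lemmas~\ref{Tails} and~\ref{Exist}(a), Proposition~\ref{Limit} applies with
$r=\rho(\lambda_0)$ at almost every point of $\Sigma$. At these points
$\rho_n(\lambda_0)=k_n(0,0)\to\rho(\lambda_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Suppose that $\rho_n(\xi_n)\to r\in(0,\infty)$, and define $\cK_n$ by \eqref{Resc} with
$\xi_n$ in place of $\lambda_0$. We have $\xi_n+x/(n\rho_n(\xi_n))=\theta_n(\tilde x)$, where
$\tilde x=2n\tan\big(x/(2n\rho_n(\xi_n))\big)$. The map $x\mapsto\tilde x$ tends to
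$x\mapsto x/r$ locally uniformly, together with its derivative. By \eqref{Kk},
\begin{equation}\label{Final}
\cK_n(x,y)=(1+o(1))\,r^{-1}k_n(\tilde x,\tilde y)\big(w_n(\tilde x)w_n(\tilde y)\big)^{1/2},
\end{equation}
where $o(1)$ is locally uniform.

Let $\xi_n=\lambda_0$ be a point of the bulk, interior to $\Gamma$, at which
Proposition~\ref{Limit} applies. We have just seen that almost every point of the bulk is
of this kind. Since $V$ is finite near $\lambda_0$, on any compact set $w_n>0$ for large $n$.
In (a) the weights cancel, so (a) follows from Proposition~\ref{Limit}. By \eqref{Det} and
\eqref{Final}, the left side of \eqref{UC} is $\prod_jw_n(\tilde x_j)$ times a function
that converges locally uniformly to the right side. Now (b) follows from
Lemma~\ref{Weights}(a),(d), and (c) from Lemma~\ref{Weights}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Crit}]
Note that $J\subset\Sigma$. Let $\xi_n\to\lambda_0\in J$. Then (B) holds by
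Lemma~\ref{Tails}. Every subsequence has a further subsequence along which (A) holds, the
density of $\nu$ lying between $C_1$ and $C_2$. Along it $w_n\to e^{-2\varphi}$ locally
uniformly, by Lemma~\ref{Weights}(b). If $\nu=r\,dx$, the measures of Lemma~\ref{Exist}(b)
satisfy $\tau_n\to(r-\varepsilon\chi(\lambda_0))\,dx$. So Proposition~\ref{Limit} and
\eqref{Final} give, along such a subsequence,
\begin{equation}\label{Impl}
\nu=r\,dx\quad\Longrightarrow\quad\cK_n(x,y)\to S(x-y)\text{ locally uniformly}.
\end{equation}
If $\rho$ is continuous on $J$, then $\nu=\rho(\lambda_0)\,dx$ for every choice of
$\xi_n\to\lambda_0$. By compactness, this proves the last assertion of the theorem.

From now on $\xi_n=\lambda_0$. The distribution function of $\nu_n$ is $n\Phi(t/n)+o(1)$.
Since $\Phi$ is bi-Lipschitz near $0$, it suffices to test (i) along $s=1/n$. Thus (i) says
exactly that every subsequential limit $\nu$ is a multiple of Lebesgue measure. This is
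clear if $N$ is differentiable at $\lambda_0$, and it follows from
Lemma~\ref{Weights}(c),(d) if $V$ is. By \eqref{Impl}, (i) implies (ii). By \eqref{Det},
(ii) implies (iii).

Assume (iii), and let $\nu$ be a subsequential limit. By \eqref{Normal} we may suppose that
$k_n\to k$ locally uniformly. Lemmas~\ref{Exist}(b) and~\ref{Lower}(a) show that
$r:=k(0,0)=\lim\rho_n(\lambda_0)$ is positive. By \eqref{Final}, the relations \eqref{UC}
for $l=1,2$ become
\[
k(x,x)=re^{2\varphi(x)},\qquad k(x,y)^2=k(x,x)k(y,y)S(r(x-y))^2,\qquad x,y\in\R.
\]
The entire function $g(z)=k(z,z)$ therefore has no real zeros, and
$k(z,0)^2=r\,g(z)S(rz)^2$ for all $z\in\C$.

The function $k_n(\cdot,0)/k_n(0,0)$ minimizes $\|f\|_n$ subject to $f(0)=1$. If it had a
nonreal zero $z_0$, replacing its factor $1-z/z_0$ by $1-z\,\Re(1/z_0)$ would strictly
decrease the norm. So its zeros are real, and by Hurwitz's theorem the same holds for
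$k(\cdot,0)$. It follows that $g$ has no zeros at all. By \eqref{Normal} its order is at
most one, so Hadamard's theorem gives $g(z)=re^{2bz}$. Hence $\varphi(x)=bx$ on $\R$, and
$\nu$ is a multiple of Lebesgue measure by Lemma~\ref{Weights}(d). This proves (i).
\end{proof}

\begin{rema}
Two examples show the limits of these results. If $N$ has a positive step function as its
density, then $V=2U^N$ is continuous and has equilibrium measure $N$. By
Theorem~\ref{Crit}, universality fails at each jump.

Next, the convergence in Theorem~\ref{Main}(b) need not be uniform. Let $N$ be normalized
Lebesgue measure on a Cantor set of positive measure, and let
$V=2U^N+\sum_j2^{-j/2}Q_j$. Here $0\le Q_j\le1$ is continuous, vanishes on the Cantor set,
and equals $1$ on a finite $2^{-j}$-dense subset of $\T$. For any $c>0$, the maximum of
$nQ$ on $[\lambda_0-c/n,\lambda_0+c/n]$ tends to infinity. By \eqref{Final} and
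Lemma~\ref{Weights}(b), $\min_{|x|\le1}\cK_n(x,x)\to0$ at almost every point of the bulk.
\end{rema}

\section*{Auxiliary Results for Theorems \ref{Main} and \ref{Crit}}

\begin{proof}[Proof of Lemma~\ref{Weights}]
The function $\varphi_n$ is given by the same integral as $\varphi$, with $\nu_n$ in place
of $\nu$. Integration by parts and (A) give
\begin{equation}\label{Parts}
\int_{|t|>R}\frac{d\nu_n}{t^2}\le\frac CR,\qquad
\int_{|t|<R}\ln\frac R{|t|}\,d\nu_n\le CR,\qquad
\int_{|t|<R}\frac{|t|\,d\nu_n}{1+t^2}\le C\ln(2+R).
\end{equation}
Take $R=1+2|z|$. The integrand is at most $C(1+|z|^2)/t^2$ for $|t|>R$, and at most
$\ln(2R/|t|)+|zt|/(1+t^2)$ for $|t|\le R$. This proves the growth bound.

For $0<\delta<1$ put
\[
g_n(z)=\int\ln^+\frac\delta{|z-t|}\,d\nu_n(t),
\]
and define $g$ in the same way from $\nu$. Adding $g_n$ to $\varphi_n$ replaces $|z-t|$ by
$\max(|z-t|,\delta)$ in the integrand. So vague convergence and \eqref{Parts} give
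$\varphi_n+g_n\to\varphi+g$ locally uniformly in $\C$. We have $0\le g\le C\delta$, and
$g_n=g=0$ for $|\Im z|\ge\delta$. Also
\[
\int_{-R}^Rg_n\,dx\le2\delta\,\nu_n([-R-1,R+1]),
\]
and in case (b), $g_n\le C\delta$ on compact sets. Since $\delta$ is arbitrary, all the
assertions in (a) and (b) about convergence of $\varphi_n$ follow.

Given $p$, choose $\delta$ so that $2p\,\nu(I)<1/2$ for all intervals $I$ of length
$3\delta$. Fix such an $I$. For large $n$ we have $2p\,\nu_n(I)\le1/2$. For $x$ in the
middle third of $I$, Jensen's inequality gives
\[
e^{2pg_n(x)}\le\frac1{\nu_n(I)}\int_I\max\Big(1,\frac\delta{|x-t|}\Big)^{1/2}d\nu_n(t)
\]
(if $\nu_n(I)=0$, then $g_n(x)=0$). The integral of the right side over the middle third is
at most $C\delta$. Hence $e^{-2\varphi_n}$ is bounded in $L_{p,\rm loc}$ for every $p$. We
have $0\le w_n\le e^{-2\varphi_n}$, with equality on $\Sigma_n$. So $w_n\to e^{-2\varphi}$
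locally in measure, and therefore in every $L_{p,\rm loc}$.

In case (c), \eqref{Ldef} and $Q(\lambda_0)=0$ give, locally uniformly,
\[
-\ln w_n(x)=n\big[V(\theta_n(x))-V(\lambda_0)\big]+2b_nx+o(1)=(V'(\lambda_0)+2b_n)x+o(1).
\]
The left side converges to $2\varphi$ locally in measure. Thus the coefficient of $x$
converges, and (c) follows.

Finally, for $\nu=r\,dx$ we have $\varphi(z)=r\int_0^\infty\ln|1-z^2/t^2|\,dt=\pi r|\Im z|$.
Suppose that $\varphi(x)=bx$ on $\R$. The function $\varphi(z)-b\Re z$ is continuous,
harmonic off $\R$, even in $\Im z$, increasing in $|\Im z|$, and zero on $\R$. By the
Herglotz representation it equals $\pi r|\Im z|$ for some $r\ge0$. Hence
$\nu=\Delta\varphi/2\pi=r\,dx$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Apriori}]
The first bound is the usual Bernstein--Markov inequality, and we recall its proof. Let
$P\ne0$ correspond to $f$, and let $M=\max_\sigma|P|e^{-nU^N}$ be attained at
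$z_*=e^{i\lambda_*}$. The function $\ln|P|-nU^N$ is subharmonic off $\sigma$ and tends to
$-\infty$ at infinity. So $|P|\le Me^{nU^N}$ in $\C$.

Given $\varepsilon>0$, there is a small $\delta>0$, independent of $n$ and
$\lambda_*\in\sigma$, such that $U^N\le U^N(z_*)+\varepsilon$ in the disc
$|z-z_*|\le\delta$, and $V\le V(\lambda_*)+\varepsilon$ on the part of $\Gamma$ in this
disc. Then $|P|\le e^{n\varepsilon}|P(z_*)|$ in the disc. By the Schwarz lemma,
$|P|\ge|P(z_*)|/2$ on an arc of $\Gamma$ of length $\delta e^{-n\varepsilon}/4$ with
endpoint $z_*$. Since $V(\lambda_*)=2U^N(\lambda_*)$, we get
\[
1\ge\|f\|_n^2\ge\frac\delta{16}\,e^{-2n\varepsilon}M^2.
\]
By \eqref{Iso}, $|f|e^{-\varphi_n}\le M$ on $\R$. This proves the first bound in
\eqref{Crude}. The second holds because $u_f\le|f|^2w_n$ on $\Sigma_n$.

To prove \eqref{Major}, form $\tilde f\in\cH_n$ by reflecting into the lower half-plane
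the zeros of $f$ that lie in the upper one. Then $|\tilde f|=|f|$ on $\R$. Comparing
factor by factor, we see that $|f(x+iy)|\le|\tilde f(x+is)|$ for $|y|\le s$. The function
$\ln|\tilde f|-\varphi_n$ is subharmonic in the upper half-plane, and it is bounded above
by \eqref{Ldef}. On $\R$ it does not exceed the bounded continuous function $u_f$. Hence it
does not exceed $h_f$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Tails}]
We write $u,h$ for $u_f,h_f$. No constant below depends on $f$. If $\xi_n$ tends to an
interior point of $\Sigma$, then $\Sigma_n\supset[-an,an]$ for some $a>0$. By \eqref{Crude},
$\int_{|t|\le an}u\,dt\le1$ and
\begin{equation}\label{Far}
\int_{|t|>an}\frac{u(t)}{t^2}\,dt\le\frac{2\varepsilon_n}a,
\end{equation}
which gives (B). We prove the second assertion in three steps.

{\em Step 1: choice of $\lambda_0$.} For an integer $m\ge2$ let $E$ be the set of
$\lambda\in\T$ such that
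\[
N([\lambda-s,\lambda+s])\le ms,\qquad|[\lambda-s,\lambda+s]\setminus\Sigma|\le\frac s{160}
\qquad\text{for all }0<s\le\frac1m.
\]
These sets are closed, and their union over $m$ contains almost all of $\Sigma$. For almost
every $\lambda_0\in E$ the Marcinkiewicz integral (see \cite[Chapter I]{St}) is finite:
\begin{equation}\label{Marc}
\int_{-1}^1\frac{\dist(\lambda_0+s,E)^{1/2}}{|s|^{3/2}}\,ds<\infty.
\end{equation}
Indeed, $\int_E|\mu-\lambda_0|^{-3/2}d\lambda_0\le4\dist(\mu,E)^{-1/2}$ for $\mu\notin E$,
so the left side of \eqref{Marc} is integrable over $\lambda_0\in E$.

Fix $m$ and such a point $\lambda_0$. From here on, $C$ depends only on $m$. Put
$E_n=\theta_n^{-1}(E)$, a closed set containing $0$. We have $n\theta_n'\le1$ on $\R$ and
$n\theta_n'\ge4/5$ on $[-n,n]$. Hence, for $x\in E_n$,
\begin{equation}\label{Good}
\begin{aligned}
\nu_n([x-s,x+s])&\le ms&&\text{for all }s>0,\\
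|[x-s,x+s]\setminus\Sigma_n|&\le s/128&&\text{if }|x|,s\le n/m.
\end{aligned}
\end{equation}
Let $d(t)=\max(1,\dist(t,E_n))$. This function is $1$-Lipschitz, and $d(t)\le|t|$ for
$|t|\ge1$. For $|t|\le n/2m$ we have $d(t)\le1+\frac54n\dist(\theta_n(t),E)$. Therefore, for
$R\ge2$ and $0<a\le1/4m$,
\begin{equation}\label{Mdef}
\mathcal M(R,a):=\sup_n\int\limits_{R/2<|t|<2an}\frac{d(t)^{1/2}}{|t|^{3/2}}\,dt
\le\frac C{\sqrt R}+C\int\limits_{-2a}^{2a}\frac{\dist(\lambda_0+s,E)^{1/2}}{|s|^{3/2}}\,ds.
\end{equation}
By \eqref{Marc}, the right side tends to $0$ as $R\to\infty$ and $a\to0$.

{\em Step 2: decay of $h$ towards $E_n$.} Put
\[
D_s(t)=\varphi_n(t+is)-\varphi_n(t)=\frac12\int\ln\Big(1+\frac{s^2}{(t-y)^2}\Big)d\nu_n(y).
\]
This is nonnegative and increases in $s$. By \eqref{Major},
\begin{equation}\label{Key}
u(t)\le h(t+is)+D_s(t),\qquad t\in\R,\ s>0.
\end{equation}
For $x\in E_n$ and $s>0$ we have
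\begin{equation}\label{Dint}
\int_{|t-x|\le s}D_s(t)\,dt\le Cs^2.
\end{equation}
Indeed, $\frac12\int\ln(1+s^2/t^2)\,dt=\pi s$, so by \eqref{Good} the points
$|y-x|\le2s$ contribute at most $2\pi ms^2$. The other points contribute at most
$4s^3\int_{|y-x|>2s}(y-x)^{-2}d\nu_n(y)\le4ms^2$.

Let $x\in E_n$, $|x|\le n/m$ and $1\le s\le n/m$. On $\Sigma_n$ we use \eqref{Crude}. Off
$\Sigma_n$ we use \eqref{Key}, together with \eqref{Harnack}, \eqref{Good} and \eqref{Dint}.
This gives
\begin{equation}\label{Local}
\int_{|t-x|\le s}u\,dt\le\frac{3s}{128}\,h(x+is)+Cs^2.
\end{equation}
For $|t-x|>16s$, the Poisson kernel at $x+is$ is at most $1/8$ of the kernel at $x+16is$.
So if $16s\le n/m$, then \eqref{Local} at scale $16s$ yields
\[
h(x+is)\le\frac1{\pi s}\int_{|t-x|\le16s}u\,dt+\frac18h(x+16is)\le\frac14h(x+16is)+Cs.
\]
Let $1\le s\le s'\le n/m$, and let $j$ be the largest integer with $16^js\le s'$. Iterating
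$j$ times, we get $h(x+is)\le4^{-j}\big(h(x+16^jis)+C16^js\big)$. By \eqref{Harnack},
\begin{equation}\label{Holder}
h(x+is)\le C(s/s')^{1/2}\big(h(x+is')+s'\big).
\end{equation}

{\em Step 3: closing the estimate.} Let $n>R/a$, and put
\[
X=\int_{|t|>R}\frac{u(t)}{t^2}\,dt,\qquad Y=\frac{h(iR)}R=\frac1\pi\int\frac{u(t)\,dt}{t^2+R^2}.
\]
Both are finite, because $u$ is bounded. By \eqref{Local} with $x=0$ and $s=R$, we have
$\pi Y\le3Y/128+C+X$. Hence
\begin{equation}\label{YX}
Y\le C+X.
\end{equation}

For $R<|t|<an$ we apply \eqref{Key} with $s=d(t)$. Let $x$ be a point of $E_n$ nearest to
$t$, so that $|x-t|\le d(t)$ and $|x|\le2|t|\le n/m$. By \eqref{Harnack} and \eqref{Holder}
with $s'=|t|$,
\[
h(t+id(t))\le C\Big(\frac{d(t)}{|t|}\Big)^{1/2}\big(h(i|t|)+|t|\big)
\le C\big(d(t)|t|\big)^{1/2}(Y+1).
\]
So the first term of \eqref{Key} contributes at most $C\mathcal M(R,a)(Y+1)$ to $X$.

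In the second term we insert $1=\frac2{d(t)}\int_{|y-t|\le d(t)/4}dy$. For such $y$, the
ratios $d(y)/d(t)$ and $|y|/|t|$ lie in $[3/4,5/4]$. Fubini's theorem gives
\[
\int\limits_{R<|t|<an}\frac{D_{d(t)}(t)}{t^2}\,dt
\le C\int\limits_{R/2<|y|<2an}\frac{dy}{d(y)y^2}\int\limits_{|t-y|\le d(y)}D_{2d(y)}(t)\,dt.
\]
The inner integral is at most $Cd(y)^2$, by \eqref{Dint} with $s=2d(y)$ at a point of $E_n$
nearest to $y$. As $d(y)\le|y|$, the whole expression is at most $C\mathcal M(R,a)$.

The bound \eqref{Far} is valid here too. Combining these estimates with \eqref{YX}, we obtain
\[
X\le C\mathcal M(R,a)(X+1)+2\varepsilon_n/a.
\]
For large $R$ and small $a$ we have $C\mathcal M(R,a)\le1/2$, and then
$X\le2C\mathcal M(R,a)+4\varepsilon_n/a$. Let $n\to\infty$ and then $a\to0$. By
\eqref{Mdef}, $\limsup_n\sup_fX\le CR^{-1/2}$, which is the second part of (B). The first
part follows from \eqref{YX}, since $h(i)\le R^2Y$.
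\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lower}]
{\em Step 1: the zeros.} Let $T(t)$ be the distribution function of $\tau_n$, normalized by
$T(0)=0$. It is continuous, and $T(+\infty)-T(-\infty)=n$. For each integer $j$ with
$T(-\infty)<j-1/2<T(+\infty)$, choose $x_j$ with $T(x_j)=j-1/2$. There are at most $n$ such
points. Put
\[
p(z)=\prod_j(1-z/x_j),\qquad F_n(z)=p(z)e^{b_nz}.
\]
Let $\eta$ be the distribution function of $\sum_j\delta_{x_j}-\tau_n$ with $\eta(0)=0$.
Then $|\eta|\le1/2$ and $|\eta(t)|\le|T(t)|\le C|t|$. We use the classical exponential
representation of functions with positive real part, and define
\[
G(z)=\exp\Big\{-\int\Big(\frac1{t-z}-\frac1t\Big)\eta(t)\,dt\Big\},\qquad\Im z>0.
\]
Integration by parts shows that $|G|=|p|e^{-L_n^\tau}$, so $|G|$ is continuous up to $\R$.
The two bounds on $\eta$ give
\[
|\arg G|\le\frac\pi2,\qquad\big|\ln|G(i)|\big|\le\int\frac{|\eta(t)|\,dt}{|t|(1+t^2)}\le C.
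\]
Thus $\Re G\ge0$ and $|G|^{2/3}\le2\Re G^{2/3}$. The Herglotz representations of $G$ and of
$G^{2/3}$ now yield
\begin{equation}\label{Gbound}
|G(z)|\le C\,\frac{1+|z|^2}{\Im z},\qquad\int\frac{|G(x)|^{2/3}}{1+x^2}\,dx\le C.
\end{equation}

The function $v$ of Definition~\ref{Comp} is harmonic in the unit disc and continuous in
its closure, so it is nonnegative there. Since $v(\xi_n)=0$, \eqref{Ldef} gives
$L_n^N-L_n^\tau=nv\circ\zeta_n\ge0$ in the upper half-plane. The zeros of $F_n$ are real.
Hence, for $s>0$ and $|y|\le s$,
\begin{equation}\label{Fbound}
|F_n(x+iy)|\le|F_n(x+is)|\le C\,\frac{1+x^2+s^2}s\,e^{\varphi_n(x+is)}.
\end{equation}
In particular, the $F_n$ are locally uniformly bounded.

{\em Step 2: the bound on the real line.} We claim that
\begin{equation}\label{Fint}
\int\frac{|F_n(x)|^2w_n(x)}{(1+x^2)^{7/3}}\,dx\le C.
\end{equation}
From $|p(x)|\le|p(x)|^{1/3}|p(x+i)|^{2/3}$ we get
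\begin{equation}\label{Split}
|F_n(x)|e^{-\varphi_n(x)}\le|G(x)|^{1/3}|G(x+i)|^{2/3}e^{\Lambda(x)},
\end{equation}
where
\begin{align*}
\Lambda(x)&=\tfrac13L_n^\tau(x)+\tfrac23L_n^\tau(x+i)-L_n^N(x)\\
&=-nv(\zeta_n(x+i))+\frac12\int\ln\Big(1+\frac1{(x-t)^2}\Big)\,d\Big(\nu_n-\frac{\tau_n}3\Big)(t).
\end{align*}
On $\theta_n^{-1}(O)$ we have $\nu_n-\tau_n/3\le C\,dt$. Therefore
\[
\Lambda(x)\le C-nv(\zeta_n(x+i))+I(x),\qquad
I(x)=\frac12\int_{\theta_n(t)\notin O}\ln\Big(1+\frac1{(x-t)^2}\Big)d\nu_n(t).
\]
Choose $\delta>0$ such that $v\ge2\delta$ at all points of $\T$ within distance $\delta$ of
the compact set $\T\setminus O$. If $\theta_n(x)$ is not such a point, then
$|x-t|\ge n\delta$ in the last integral, and $I(x)\le1/(n\delta^2)$. If it is such a point,
we use $|\zeta_n(x+i)-\zeta_n(x)|\le1/n$ and the uniform continuity of $v$ and $U^N$ in the
closed disc. They give $v(\zeta_n(x+i))\ge\delta$ and, by \eqref{Ldef},
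\[
I(x)\le L_n^N(x+i)-L_n^N(x)=o(n)
\]
uniformly in $x$. In both cases $\Lambda(x)\le C$ for large $n$. By \eqref{Split} and
\eqref{Gbound}, $|F_n|^2w_n\le C|G(x)|^{2/3}(1+x^2)^{4/3}$, and \eqref{Fint} follows.

{\em Step 3: trial functions.} In case (a) we have $x_1,x_2,x_3\in(0,R)$. The function
$f_n=F_n/\prod_{j=1}^3(1-z/x_j)$ belongs to $\cH_n$, and $f_n(0)=1$. For $|z|\ge2R$ we have
$|f_n(z)|\le C|F_n(z)||z|^{-3}$. By the maximum principle, $|f_n|\le C$ for $|z|\le2R$.
Lemma~\ref{Weights}(a) and \eqref{Fint} give $\|f_n\|_n\le C$, which proves (a).

In case (b), $x_j\to t_j=(j-1/2)/r_1$ for every $j$. Let $F$ be a subsequential limit of
$F_n$. It is real on $\R$, satisfies $F(0)=1$, and has simple zeros at the $t_j$ and no
others. By \eqref{Fbound}, $|F(z)|\le C(1+|z|^2)e^{\pi r|\Im z|}$. Hadamard's theorem gives
$F(z)=e^{bz}\cos\pi r_1z$ with $b$ real, and the bound on $\R$ forces $b=0$. Thus
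$F_n(z)\to\cos\pi r_1z$ locally uniformly.

Let $B\subset\mathbb Z$ be finite, and let $q$ be a polynomial of degree at most $\#B-3$. Then
\[
f_n(z)=\frac{q(z)F_n(z)}{\prod_{j\in B}(z-x_j)}\in\cH_n\quad\text{tends to}\quad
f(z)=\frac{q(z)\cos\pi r_1z}{\prod_{j\in B}(z-t_j)}
\]
locally uniformly. By \eqref{Fint}, $\int_{|x|>R}|f_n|^2w_n\,dx\le CR^{-4/3}$ for large $R$.
Since $w_n\to1$ in $L_{1,\rm loc}$, it follows that $\|f_n\|_n^2\to\int|f|^2dx$. So for $q\ne0$
\begin{equation}\label{Trial}
\liminf k_n(y,y)\ge|f(y)|^2\Big/\int|f|^2dx.
\end{equation}
The functions $f$ obtained in this way are the finite sums
$\sum c_j\cos(\pi r_1z)/(z-t_j)$ with $\sum c_j=\sum c_jt_j=0$. The functions
$\cos(\pi r_1z)/(z-t_j)$ form an orthogonal basis of $PW_{r_1}$ and have equal norms. No
nontrivial combination of the sequences $(1)$ and $(t_j)$ lies in $\ell_2$, so these sums
are dense in $PW_{r_1}$. Therefore the supremum of the right side of \eqref{Trial} is $r_1$.
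\end{proof}

\begin{proof}[Proof of Lemma~\ref{Exist}]
For real $\psi\in C^\infty(\T)$, let $\chi$ be $-1/\pi$ times the outward normal derivative
of the harmonic extension of $\psi$ to the disc. Then $\chi$ is smooth and has mean zero.
The expansion $\ln|1-e^{i\lambda}|=-\sum_{j\ge1}j^{-1}\cos j\lambda$ shows that
\begin{equation}\label{Psi}
U^{\chi\,d\lambda}=\psi+\mathrm{const}\quad\text{on }\T.
\end{equation}

For (b), take $0\le\psi\le1$ with $\psi=0$ near $\lambda_0$ and $\psi=1$ outside a compact
subset of $J$. By the maximum principle, $\chi\le0$ outside $J$. Since $\rho\ge C_1$ on $J$,
the measure $\tau=N-\varepsilon\chi\,d\lambda$ is a probability measure for small
$\varepsilon$. It has $v=\varepsilon\psi$ on $\T$, and Definition~\ref{Comp} holds with $O=J$.

For (a), we may assume that $\int\rho\,d\lambda>0$. Fix a small $\varepsilon>0$, and let
$N_s$ be the singular part of $N$. Choose a number $M$ and a compact set $Z$ with $|Z|=0$
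such that
\[
\int(\rho-M)^+d\lambda\le\varepsilon^2,\qquad N_s(\T\setminus Z)\le\varepsilon^2.
\]
Write $N=\alpha+\beta+\gamma$, where $\alpha=\min(\rho,M)\,d\lambda$ and $\gamma=N_s|_Z$.
Then $\beta\ge0$ and $\beta(\T)\le2\varepsilon^2$. The potentials of $\alpha,\beta,\gamma$
are upper semicontinuous and have a continuous sum, so each of them is continuous.

Choose a smooth $\psi\ge0$ that is positive on $Z$ and has $|\supp\psi|\le\varepsilon$.
Multiplying it by a small constant, we arrange that $|\chi|\le\varepsilon^2$. Consider the
signed measure
\[
\omega=\alpha-2\beta-\chi\,d\lambda.
\]
Its total mass $m_0=\alpha(\T)-2\beta(\T)$ is positive for small $\varepsilon$. Moreover,
$\omega\le a\,d\lambda$, where $a=\min(\rho,M)+\varepsilon^2$. Apply Theorem~\ref{Equil} to
the continuous potential $2U^\omega/m_0$, and multiply the equilibrium measure by $m_0$. We
obtain a positive measure $\kappa$ of mass $m_0$ with continuous potential, and a constant
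$c$, such that
\[
v_0:=U^\omega-U^\kappa-c\ge0\ \text{ on }\T,\qquad v_0=0\ \text{ on }\supp\kappa.
\]

We claim that $\kappa\le a\,d\lambda$. This is a comparison principle of de la Vall\'ee
Poussin type (cf.\ \cite{KD}), and we include a proof. Let $\lambda\in\supp\kappa$ and
$0<q<1$. By the maximum principle, $v_0(qe^{i\lambda})\ge0=v_0(e^{i\lambda})$. With
$s=(1-q)/\sqrt q$ we have
\[
|qe^{i\lambda}-e^{i\mu}|^2=q\big(s^2+|e^{i\lambda}-e^{i\mu}|^2\big).
\]
Put $g_s(t)=\ln(1+s^2|1-e^{it}|^{-2})$. Since $\omega$ and $\kappa$ have the same mass, the
inequality for $v_0$ becomes
\begin{equation}\label{VP}
\int g_s(\lambda-\mu)\,d\kappa(\mu)\le\int g_s(\lambda-\mu)\,d\omega(\mu)
\le\int g_s(\lambda-\mu)a(\mu)\,d\mu.
\end{equation}
Here $\int_\T g_s\,dt=2\pi\ln(1/q)\le2\pi s$, and $g_s(t)\ge\ln2$ for $|t|\le s$. Hence
$\kappa([\lambda-s,\lambda+s])\le Cs$ for all $\lambda\in\supp\kappa$ and $s>0$. So $\kappa$
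has a bounded density $\kappa'$, which we take to be zero off $\supp\kappa$. After
normalization, the kernels $g_s$ form an approximate identity that is even and decreasing
in $|t|$. Letting $s\to0$ in \eqref{VP} at Lebesgue points, we get $\kappa'\le a$ almost
everywhere, as claimed.

The nonnegative function $a-\kappa'$ has integral
$2\beta(\T)+2\pi\varepsilon^2\le11\varepsilon^2$. Since
$\rho-\kappa'\le(\rho-M)^++(a-\kappa')$, it follows that
\begin{equation}\label{Close}
\int(\rho-\kappa')^+d\lambda\le12\varepsilon^2.
\end{equation}

Now set
\[
\tau=\kappa+3\beta+\gamma.
\]
This is a probability measure with continuous potential. By \eqref{Psi},
\[
U^N-U^\tau=U^\alpha-2U^\beta-U^\kappa=v_0+\psi+\mathrm{const}\quad\text{on }\T.
\]
By \eqref{Close} and Lebesgue's differentiation theorem, there is a set $B_\varepsilon$ with
$|B_\varepsilon|\le13\varepsilon$ such that for every $\lambda_0\notin B_\varepsilon$ we have
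$\psi(\lambda_0)=0$, and $\tau$ has a finite derivative $r_1$ at $\lambda_0$ with
\[
r_1\ge\kappa'(\lambda_0)\ge\rho(\lambda_0)-\varepsilon.
\]
Suppose also that $\rho(\lambda_0)>\varepsilon$. Then $\lambda_0\in\supp\kappa$, so the
nonnegative function $v_0+\psi$ vanishes at $\lambda_0$. Thus $v=v_0+\psi$ on $\T$, and
$v(\lambda_0)=0$. Differentiability of $\tau$ at $\lambda_0$ gives $\tau_n([-s,s])\le Cs$
and $\tau_n\to r_1dx$. The zeros of $v$ lie in the open set $O=\T\setminus Z$, on which
\[
N=\alpha+\beta\le M\,d\lambda+\tau/3.
\]
So $\tau$ is a comparison measure for $\xi_n=\lambda_0$.

Finally, take $\varepsilon=2^{-j}$. By the Borel--Cantelli lemma, almost every $\lambda_0$
belongs to only finitely many of the sets $B_{2^{-j}}$. This proves (a).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ST} {\itshape E.B. Saff and V. Totik},
Logarithmic Potentials with External Fields. Springer, Berlin, 1997.

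\bibitem{HP} {\itshape F. Hiai and D. Petz},
A Large Deviation Theorem for the Empirical Eigenvalue Distribution of Random Unitary
Matrices. --- {\itshape Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{36} (2000), 71--85.

\bibitem{Dy} {\itshape F.J. Dyson},
Statistical Theory of the Energy Levels of Complex Systems. I--III. ---
{\itshape J. Math. Phys.} \textbf{3} (1962), 140--175.

\bibitem{PS} {\itshape L. Pastur and M. Shcherbina},
Universality of the Local Eigenvalue Statistics for a Class of Unitary Invariant Random
Matrix Ensembles. --- {\itshape J. Stat. Phys.} \textbf{86} (1997), 109--147.

\bibitem{DKMVZ} {\itshape P. Deift, T. Kriecherbauer, K.T.-R. McLaughlin, S. Venakides, and X. Zhou},
Uniform Asymptotics for Polynomials Orthogonal with Respect to Varying Exponential Weights
and Applications to Universality Questions in Random Matrix Theory. ---
{\itshape Comm. Pure Appl. Math.} \textbf{52} (1999), 1335--1425.

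\bibitem{MM} {\itshape K.T.-R. McLaughlin and P.D. Miller},
The $\bar\partial$ Steepest Descent Method for Orthogonal Polynomials on the Real Line with
Varying Weights. --- arXiv:0805.1980.

\bibitem{Po} {\itshape M. Poplavskyi},
Bulk Universality for Unitary Matrix Models. ---
{\itshape J. Math. Phys. Anal. Geom.} \textbf{5} (2009), 245--274.

\bibitem{LL} {\itshape E. Levin and D.S. Lubinsky},
Universality Limits in the Bulk for Varying Measures. ---
{\itshape Adv. Math.} \textbf{219} (2008), 743--779.

\bibitem{LuS} {\itshape D.S. Lubinsky},
An Update on Local Universality Limits for Correlation Functions Generated by Unitary
Ensembles. --- {\itshape SIGMA} \textbf{12} (2016), 078.

\bibitem{To} {\itshape V. Totik},
Asymptotics for Christoffel Functions with Varying Weights. ---
{\itshape Adv. Appl. Math.} \textbf{25} (2000), 322--351.

\bibitem{LL2} {\itshape E. Levin and D.S. Lubinsky},
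Universality in Measure in the Bulk for Varying Weights. ---
{\itshape Michigan Math. J.} \textbf{65} (2016), 833--854.

\bibitem{ELS} {\itshape B. Eichinger, M. Luki\'c, and B. Simanek},
An Approach to Universality Using Weyl $m$-Functions. --- arXiv:2108.01629.

\bibitem{ELW} {\itshape B. Eichinger, M. Luki\'c, and H. Woracek},
Necessary and Sufficient Conditions for Universality Limits. --- arXiv:2409.18045.

\bibitem{Me} {\itshape M.L. Mehta},
Random Matrices. Academic Press, New York, 1991.

\bibitem{Lu} {\itshape D.S. Lubinsky},
Universality Limits in the Bulk for Arbitrary Measures on Compact Sets. ---
{\itshape J. Anal. Math.} \textbf{106} (2008), 373--394.

\bibitem{St} {\itshape E.M. Stein},
Singular Integrals and Differentiability Properties of Functions.
Princeton Univ. Press, Princeton, 1970.

\bibitem{KD} {\itshape A.B.J. Kuijlaars and P.D. Dragnev},
Equilibrium Problems Associated with Fast Decreasing Polynomials. ---
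{\itshape Proc. Amer. Math. Soc.} \textbf{127} (1999), 1065--1074.

\end{thebibliography}
\end{document}
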